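\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=brown]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\core}{core}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\periodafter}[1]{#1.}
\titleformat{\paragraph}[runin]{\bfseries}{}{0pt}{\periodafter}
\titleformat{\part}[hang]{\Large\bfseries}{Part \thepart:}{1ex}{}

\title{\bfseries Exotic roofs and exotic rays from nested leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
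\maketitle

\begin{abstract}
Torkaman and Zhang \cite{TZ} proved that some quasifuchsian manifolds contain uncountably many exotic roofs. Their examples are bent along laminations that are extremely well approximated by closed curves. We give a short proof of this theorem which needs no such hypothesis: an end contains continuum many exotic roofs whenever its bending lamination is not a multicurve. This answers one of their questions.

The proof rests on one elementary lemma about the leaves of a lamination, and it involves no estimates. The same lemma recovers their theorem that every measured lamination other than a multicurve has uncountably many exotic rays.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper gives a common solution to two existence problems raised by Torkaman and Zhang \cite{TZ}. The first asks for
\begin{enumerate}[label=(\Roman*), topsep=1mm, itemsep=0mm]
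\item A round disk in the domain of discontinuity of a quasifuchsian group that cannot be enlarged, although it touches the limit set only once.
\end{enumerate}
The geodesic plane determined by such a disk is an \emph{exotic roof}. We prove:

\begin{thm}\label{thm:roof}
Let $E$ be an end of a quasifuchsian manifold, possibly with cusps. If the bending lamination of $\partial E$ is not a multicurve, then $E$ contains continuum many exotic roofs.
\end{thm}

The main existence theorem of \cite{TZ} (Theorem~1.1 there, made precise in Corollary~1.13) follows, in this form:

\begin{cor}\label{cor:genus}
In each genus $g\ge2$ there are uncountably many pairwise non-isometric quasifuchsian manifolds with continuum many exotic roofs in each of their two ends.
\end{cor}

The second problem concerns a compactly supported measured lamination $\cL$ on a complete hyperbolic surface $X$ of finite area. It asks for
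\begin{enumerate}[label=(\Roman*), topsep=1mm, itemsep=0mm, start=2]
\item A geodesic ray of finite transverse measure that keeps returning to $\cL$ and is asymptotic to no leaf.
\end{enumerate}
Such a ray is called \emph{exotic}. The endpoints of the lifts of exotic rays form the \emph{halo} $h\cL\subset S^1$. Our argument also gives Theorems~1.2 and~1.7 of \cite{TZ}:

\begin{thm}\label{thm:ray}
If $\cL$ is a multicurve, then $h\cL$ is empty. Otherwise $h\cL$ contains a Cantor set.
\end{thm}

\paragraph{Geodesic planes in an end}
Let $M=\Gamma\backslash\HH^3$ be quasifuchsian, with limit set $\Lambda$ and convex core $\core(M)=\Gamma\backslash\hull(\Lambda)$. An end $E$ is the closure of a component of $M-\core(M)$, and it faces a component $\Omega$ of $\hat{\mathbb C}-\Lambda$. Each open round disk $D\subset\Omega$ determines the plane $P_D\subset\HH^3$ bounded by $\partial D$. The geodesic planes in $E$ are the projections of the planes $P_D$, and they correspond to $\Gamma$-orbits of disks.

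If $|\partial D\cap\Lambda|\ge2$, we call $D$ a \emph{support disk} and $P_D$ a \emph{support plane}. If $D$ lies in no larger round disk in $\Omega$, the projection of $P_D$ is a \emph{roof}. Following \cite{TZ}, a roof is \emph{exotic} if $|\partial D\cap\Lambda|=1$ and the roof accumulates on $\partial E$ without meeting it. No support plane separates an exotic roof from the core, because the corresponding support disk would be a larger disk containing $D$.

\paragraph{Earlier constructions}
In \cite{TZ} the two problems are solved by different methods. Exotic rays are assembled from inadmissible words in a train track coding. Exotic roofs are obtained as limits of support planes whose radii stay bounded below, and we keep this strategy. There the lower bound comes from estimates that weigh the length of a leaf segment against the size of a transverse jump. The required inequality is then verified, using Sturmian words, for laminations on a torus with a well-approximated slope.

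Question~2 of \cite{TZ} asks whether every irrational bending lamination, for instance the one of golden slope, gives exotic roofs. Theorem~\ref{thm:roof} shows that it does. Its hypothesis is sharp, as a multicurve gives no exotic roofs \cite[Lemma~7.6]{TZ}.

\paragraph{Nested leaves}
We alternate between two moves on the leaves of a non-atomic component of the bending lamination. Passing to a nearby leaf changes the support disk as little as we please. Passing to another side of the same flat piece does not change the disk at all, yet it can make the leaf very small as seen from infinity. So the leaves can be made to shrink to a point while their support disks stay large. For exotic rays we make the same moves, and keep track of transverse measure in place of the radius.

\paragraph{Closures of planes}
For a minimal non-atomic bending lamination, \cite[Theorem~1.4]{TZ} describes orbit closures of circles in two cases, according to whether $E$ has an exotic roof. We do not reprove that classification. Theorem~\ref{thm:roof} shows that its case without exotic roofs never occurs.

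\paragraph{Notes and references}
The study of closures of geodesic planes in infinite volume goes back to McMullen, Mohammadi and Oh \cite{MMO}. Exotic rays and the halo appear in \cite{TZ0}. Describing the convex hull boundary by maximal round disks is an idea of Thurston; see \cite{EM,KP}. The inductive choice of support circles with radii bounded below is used in \cite[\S8.2 and Proposition~9.8]{TZ}, in both places under an extra hypothesis.

Rays of finite transverse measure are related to the metric completion of the dual $\mathbb R$-tree; see \cite[\S7]{CHL} and \cite[\S9]{DM}. Our nesting argument is close in spirit to the folklore Baire category proof that a minimal $\mathbb R$-tree with dense orbits is incomplete. No result of \cite{TZ,TZ0} is used in our proofs.

\paragraph{Outline of the paper}
Part~\ref{part:surf} takes place in $\HH^2$. After recalling the structure of laminations in \S\ref{sec:background}, we construct nested leaves in \S\ref{sec:nested} and deduce Theorem~\ref{thm:ray} in \S\ref{sec:halo}. Part~\ref{part:qf} takes place in $\HH^3$ and does not depend on \S\ref{sec:halo}. We recall the geometry of the convex core boundary in \S\ref{sec:core}, and prove Theorem~\ref{thm:roof} and Corollary~\ref{cor:genus} in \S\ref{sec:roofs}.

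\part{Nested leaves and the halo}\label{part:surf}

\section{Background on laminations}\label{sec:background}
In this section we fix notation and list the textbook facts that we need; see \cite[Chapter~I.4]{CEG}, \cite[Chapters~3 and~4]{CB} and \cite[\S1.7]{PH}.

Let $\cL$ be a measured geodesic lamination on a complete hyperbolic surface $X$ of finite area. As usual, $\cL$ is compact and is the support of its transverse measure. Let $\tL$ be its lift to the disk $\HH^2$. We write $I(\alpha)$ for the transverse measure of a geodesic segment or ray $\alpha$.

A \emph{gap} is a component of $\HH^2-\tL$. It is convex, and the leaves in its boundary are its \emph{sides}. Leaves are topologized by their pairs of endpoints. Since distinct leaves are disjoint, $\ell_n\to\ell$ if and only if some points $z_n\in\ell_n$ converge to a point of $\ell$.

Assume that $\cL$ is not a multicurve. Then the following hold.
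\begin{enumerate}[label=(L\arabic*), topsep=1mm, itemsep=0mm]
\item\label{L1} $\cL$ is a disjoint union of finitely many compact minimal laminations. At least one of them is not a closed geodesic. We fix such a component $\cL_0$, with lift $\tL_0$. No leaf of $\tL_0$ is isolated, and none is an atom of the measure.
\item\label{L2} A geodesic segment transverse to $\tL$ meets it in a closed, nowhere dense subset of the segment.
\item\label{L3} If a side of a gap belongs to $\tL_0$, then each of its endpoints is shared with a second side of that gap.
\end{enumerate}
Fact \ref{L3} says that non-closed boundary leaves of a complementary region end in spikes. By \ref{L1}, $\tL_0$ is at positive distance from the rest of $\tL$. In particular the second side in \ref{L3} also belongs to $\tL_0$.

\section{Nested leaves}\label{sec:nested}
In this section we prove the proposition from which both theorems follow.

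For an open arc $J\subset S^1$ with distinct endpoints, let $\ell_J$ be the geodesic joining these endpoints, and let $H_J$ be the open half-plane between $\ell_J$ and $J$. Let $\cU$ be a set of leaves of $\tL_0$. We say that
\begin{itemize}[topsep=1mm, itemsep=0mm]
\item $\cU$ is \emph{saturated} if, whenever two leaves of $\tL_0$ are sides of the same gap and one is in $\cU$, so is the other;
\item $\cU$ \emph{surrounds} $p\in S^1$ if there are open arcs $J_n\ni p$, with lengths tending to $0$, such that every $\ell_{J_n}$ is in $\cU$.
\end{itemize}
In the second case the closures of the half-planes $H_{J_n}$ shrink to $p$. Hence
\begin{equation}\tag{$\ast$}\label{eq:cross}
\text{every geodesic or ray ending at $p$ crosses $\ell_{J_n}$ for all large $n$,}
\end{equation}
and the crossing points tend to $p$.

\begin{prop}\label{prop:nested}
Let $\cU$ be a nonempty, open, saturated subset of the space of leaves of $\tL_0$. Then $\cU$ surrounds every point of some Cantor set in $S^1$.
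\end{prop}

Call an open arc $J$ \emph{admissible} if $\ell_J\in\cU$ and $\ell_J$ is a limit of leaves contained in $H_J$. The leaves in $\cU$ are not isolated, so admissible arcs exist.

\begin{lm}\label{lm:arcs}
Every admissible arc $J$ contains infinitely many pairwise disjoint admissible arcs.
\end{lm}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=2.4]
\fill[gray!20] (180:1)--(140:1)--(120:1)--(20:1)--(0:1)--cycle;
\draw (0,0) circle (1);
\draw[thick] (200:1)--(340:1);
\draw[thick] (180:1)--(0:1);
\draw[thick] (120:1)--(20:1);
\draw[thick,red] (180:1)--(140:1);
\draw[very thick,red] (140:1) arc (140:180:1);
\draw[blue] (0,-0.342)--(0,0.85);
\draw[blue,very thick] (0,0)--(0,0.684);
\fill (0,-0.342) circle (0.015);
\node[below] at (0,-0.342) {$z$};
\node[below] at (0.5,-0.342) {$\ell_J$};
\node[below] at (0.5,0) {$a_k$};
\node[above] at (0.5,0.52) {$b_k$};
\node[red] at (-0.76,0.28) {$c_k$};
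\node[red] at (160:1.15) {$J_k$};
\node[left] at (180:1) {$x_k$};
\node[blue,right] at (0,0.3) {$\sigma_k$};
\node at (-0.36,0.4) {$R_k$};
\end{tikzpicture}
\caption{The proof of Lemma~\ref{lm:arcs}, in the Klein model}
\label{fig:gap}
\end{figure}

\begin{proof}
Draw a geodesic segment $\sigma$ from a point $z\in\ell_J$ into $H_J$, orthogonal to $\ell_J$. Since $\cU$ is open, we can take $\sigma$ so short that every leaf meeting it is transverse to it and belongs to $\cU$. Since $J$ is admissible, $\sigma\cap\tL$ accumulates at $z$. By \ref{L2}, $\sigma-\tL$ therefore has infinitely many components $\sigma_1,\sigma_2,\dots$ with both endpoints on leaves.

Let $R_k$ be the gap containing $\sigma_k$, and let $a_k,b_k\in\cU$ be its two sides through the endpoints of $\sigma_k$; see Figure~\ref{fig:gap}. Let $S_k\supset R_k$ be the open strip between $a_k$ and $b_k$. The strips $S_k$ lie in $H_J$ and are pairwise disjoint. At infinity, $S_k$ is bounded by two disjoint closed arcs, each joining an endpoint of $a_k$ to an endpoint of $b_k$. As $a_k\ne b_k$, one of these arcs is not a single point. Call it $A_k$, and let $x_k$ be the endpoint of $a_k$ in $A_k$.

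By \ref{L3}, $R_k$ has a side $c_k\ne a_k$ in $\tL_0$ that ends at $x_k$. Since $b_k$ does not end at $x_k$, the leaf $c_k$ lies in $S_k$. It does not meet $\sigma_k$, which cuts $S_k$ in two, so both of its endpoints lie in $A_k$. Let $J_k\subset A_k$ be the open arc between them. The arcs $J_k$ are pairwise disjoint and contained in $J$.

Since $\cU$ is saturated, $c_k\in\cU$. The leaf $c_k$ is not isolated, and leaves cannot accumulate on it from the side of the gap $R_k$. So they accumulate from the other side, which is $H_{J_k}$. Thus $J_k$ is admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nested}]
The arcs given by Lemma~\ref{lm:arcs} have lengths tending to $0$. At most two of them share an endpoint with $J$, and each shares an endpoint with at most two others. So every admissible arc $J$ contains two admissible arcs, of less than half its length, whose closures are disjoint and lie in $J$.

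Start with any admissible arc and iterate. The $n$-th step gives $2^n$ admissible arcs. Let $K_n$ be the union of their closures. Then $\bigcap_nK_n$ is a Cantor set, and each of its points lies in an open admissible arc of every generation.
\end{proof}

\section{Exotic rays}\label{sec:halo}
In this section we apply Proposition~\ref{prop:nested} to the transverse measure from a base point.

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
If $\cL$ is a multicurve, a ray of finite transverse measure crosses it only finitely often. Such a ray lies in a leaf or is eventually disjoint from $\cL$, so it is not exotic.

Otherwise fix a point $o\in\tL_0$. For a leaf $\ell$ of $\tL_0$, let $m(\ell)$ be the measure of the set of leaves separating $o$ from $\ell$. As $\tL_0$ has no atoms, $m(\ell)=I([o,z])$ for every $z\in\ell$. A leaf that separates $o$ from exactly one of two points meets the segment joining them. Hence
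\[
|m(\ell)-m(\ell')|\le I([z,z'])\qquad\text{for } z\in\ell,\ z'\in\ell'.
\]
The right side tends to $0$ as $z'\to z$, because $\ell$ is not an atom. It vanishes when $\ell$ and $\ell'$ are sides of the same gap. So $\cU=\{\ell:m(\ell)<1\}$ is open and saturated. It contains the leaf through $o$.

Let $p$ be surrounded by $\cU$. By \eqref{eq:cross}, the ray $r$ from $o$ to $p$ crosses leaves in $\cU$ at points $z_n\to p$. Thus $r$ keeps returning to $\tL$, and $I(r)=\lim I([o,z_n])\le1$. No leaf ends at $p$, since by \eqref{eq:cross} it would cross other leaves. So $r$ projects to an exotic ray, and $p\in h\cL$. Proposition~\ref{prop:nested} provides a Cantor set of such points.
\end{proof}

\part{Roofs in a quasifuchsian end}\label{part:qf}

\section{The convex core boundary}\label{sec:core}
In this section we attach a disk to each non-atomic bending line and check that it varies continuously.

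Keep the notation $M,\Gamma,\Lambda,E,\Omega$ of the introduction, and assume that the bending lamination $\cL$ of $X=\partial E$ is not a multicurve. Conjugate $\Gamma$ so that $\Omega$ is a bounded subset of $\mathbb C$. From now on, a \emph{disk} is an open round disk. Let $\widetilde X$ be the component of $\partial\hull(\Lambda)$ facing $\Omega$. We use the following standard description, due to Thurston; see \cite[Chapter~II.1]{EM}.
\begin{enumerate}[label=(B\arabic*), topsep=1mm, itemsep=0mm]
\item\label{B1} In its path metric, $X$ is a complete hyperbolic surface of finite area, and $\cL$ is compact. The isometry $\HH^2\cong\widetilde X$ extends to a homeomorphism $S^1\cong\Lambda$. The cusps of $X$ correspond to the parabolic fixed points of $\Gamma$.
\item\label{B2} For a disk $D\subset\Omega$ we have $P_D\cap\hull(\Lambda)=\hull(\partial D\cap\Lambda)$. This set is empty unless $D$ is a support disk, in which case it is a leaf of $\tL$ or the closure of a gap. Every leaf and every gap lies in such a support plane.
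\item\label{B3} A leaf that is not an atom of the bending measure lies in only one support plane.
\end{enumerate}
We identify $\widetilde X$ with $\HH^2$ and $\Lambda$ with $S^1$, and choose $\cL_0$ as in \ref{L1}. By \ref{B2} and \ref{B3}, for each leaf $\ell$ of $\tL_0$ there is exactly one disk $D_\ell\subset\Omega$ whose boundary contains both endpoints of $\ell$. Let $\rho(\ell)$ be its Euclidean radius.

As $\Omega$ is bounded, any sequence of disks in $\Omega$ with radii bounded below has a subsequence whose centers and radii converge. The limit disk again lies in $\Omega$, because each of its points belongs to all but finitely many disks of the subsequence.

\begin{lm}\label{lm:radius}
The function $\rho$ is continuous, and it takes the same value on any two leaves of $\tL_0$ that are sides of the same gap.
\end{lm}
\begin{proof}
Let $\ell_n\to\ell$. The endpoints of $\ell_n$ tend to the two endpoints of $\ell$, so $\rho(\ell_n)$ is bounded below. Any subsequential limit of $D_{\ell_n}$ is a disk in $\Omega$ whose boundary contains both endpoints of $\ell$, so it equals $D_\ell$. Hence $\rho(\ell_n)\to\rho(\ell)$.

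If $\ell$ and $\ell'$ are sides of one gap, the support plane of that gap contains both. So $D_\ell=D_{\ell'}$.
\end{proof}

\section{Exotic roofs}\label{sec:roofs}
In this section we apply Proposition~\ref{prop:nested} to the radius $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:roof}]
Choose $\delta>0$ so that $\cU=\{\ell:\rho(\ell)>\delta\}$ is nonempty. By Lemma~\ref{lm:radius}, $\cU$ is open and saturated. Let $p\in\Lambda$ be surrounded by $\cU$, and let $\ell_n=\ell_{J_n}\in\cU$ be the corresponding leaves.

The disks $D_{\ell_n}$ have radii greater than $\delta$, so a subsequence converges to a disk $D_\infty\subset\Omega$. The endpoints of $\ell_n$ tend to $p$, so $p\in\partial D_\infty$. Since $p\notin\Omega$, every disk in $\Omega$ containing $D_\infty$ is tangent to $D_\infty$ at $p$. These disks are therefore nested. Their union $D$ is a maximal disk in $\Omega$, and $p\in\partial D$.

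Suppose that $\partial D$ contains a second point $q\in\Lambda$. By \ref{B2}, the geodesic from $q$ to $p$ lies in $\widetilde X$, within a leaf or the closure of a gap. It then crosses no leaf, which contradicts \eqref{eq:cross}. Hence $\partial D\cap\Lambda=\{p\}$, and $P_D$ projects to a roof $P\subset E$ disjoint from $\core(M)$.

Next we check that $P$ accumulates on $\partial E$. Take a ray in $\hull(\Lambda)$ and a ray in $P_D$, both ending at $p$. They are asymptotic, so it suffices that the projection of the first returns to a compact subset of $\core(M)$ at arbitrarily large times. This is automatic if $M$ has no cusps. In general it holds unless $p$ is a parabolic fixed point, since every other limit point of a geometrically finite group is conical \cite{BM}. By \eqref{eq:cross}, a ray in $\widetilde X$ ending at $p$ projects to a ray that keeps returning to the compact set $\cL$. So this ray does not go out a cusp of $X$, and $p$ is not parabolic. Thus $P$ is an exotic roof.

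Proposition~\ref{prop:nested} gives continuum many points $p$, and each is determined by its disk $D$. As $\Gamma$ is countable, these disks fall into continuum many orbits.
\end{proof}

To produce examples we use, as in \cite{TZ}, the realization theorem of Bonahon and Otal \cite[Th\'eor\`eme~1]{BO}. We need only the following case. Let $\mu_+,\mu_-$ be measured laminations without closed leaves on a closed surface $S$ of genus $g\ge2$, such that $i(\mu_+,\nu)+i(\mu_-,\nu)>0$ for every nonzero measured lamination $\nu$. Then $\mu_+$ and $\mu_-$ are the two bending laminations of a quasifuchsian manifold homeomorphic to $S\times\mathbb R$.

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
Let $\mu_\pm$ be the stable and unstable measured laminations of a pseudo-Anosov map of $S$. For each $t>0$ the pair $(t\mu_+,t\mu_-)$ satisfies the hypotheses above, so it is realized by a manifold $M_t$. Theorem~\ref{thm:roof} applies to both ends of $M_t$. The intersection number of the two bending laminations is an isometry invariant, and it equals $t^2\,i(\mu_+,\mu_-)>0$. So the manifolds $M_t$ are pairwise non-isometric.
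\end{proof}

\end{document}
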